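\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bl}{\mathrm{b}}
\newcommand{\sw}{\mathrm{w}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Three sheets and exotic involutions]{Odd maps with three sheets and
exotic involutions of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the explicit free involutions of $S^5$, $S^6$,
$S^{13}$ and $S^{14}$ found by Abresch, Dur\'an, P\"uttmann and Rigas are not
smoothly conjugate to the antipodal map. A single rational formula handles
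all four dimensions. It reduces the question to computing a Stiefel-Whitney
number over a surface in two ways.
\end{abstract}

\maketitle

\section{Introduction}

An {\em exotic} involution of $S^n$ is a smooth involution without fixed
points that no diffeomorphism conjugates to $\alpha(x)=-x$. Its orbit space
has the homotopy type of $\R P^n$ and a different diffeomorphism type.
Abresch, Dur\'an, P\"uttmann and Rigas \cite{adpr} wrote down such an
involution $\rho$ for $n=5,6,13,14$, in terms of quaternions and Cayley
numbers.

Two routes to the exoticity of $\rho$ are in the literature. The first goes
back to Hirsch and Milnor \cite{hirsch-milnor} and passes through exotic
spheres. The proof in \cite{adpr} is of this kind (see also
\cite{rajan-wilhelm} for $n=14$). It uses the groups of homotopy spheres in
dimensions $7$ and $15$, a splitting theorem of Brumfiel, and the result of
\cite{dmr} that $\alpha\rho$ represents a generator of $\Z_{28}$ or
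$\Z_{8128}$. For $n=5,13$ it needs a further argument with loops of
diffeomorphisms.

The second route, for $n=5,13$, identifies $\rho$ with the natural involution
of a Brieskorn sphere (Dur\'an and P\"uttmann \cite{duran-puttmann}; compare
He and Rajan \cite{he-rajan}). The Brieskorn involutions are in turn
distinguished by the fixed point formula of Atiyah and Bott
\cite{atiyah-bott}, or by the normal invariants and Kervaire invariants of
Giffen \cite{giffen} and Browder \cite{browder}.

In this paper we prove that $\rho$ is an exotic involution directly from its
formula, using none of these results. The main points are the following:

\begin{itemize}
\item
Outside one subsphere, $\rho$ is conjugate to $\alpha$ by the time
$\frac12$ map of an explicit flow. This shows at once that $\rho$ is a free
involution (Section~\ref{formulas}).

\item
If an odd map of the standard sphere covers an equatorial $2$-sphere by three
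invariant $2$-spheres, then each of the three has a {\em twist} in $\Z_2$,
read off from the derivative. The three twists cannot all be equal
(Section~\ref{obstruction}).

\item
The involution $\rho$ admits an equivariant map with three sheets on which
the derivatives agree up to sign and an evident homotopy. If $\rho$ were
standard, the three twists would be equal (Section~\ref{exotic}). The map and
the computation are the same in all four dimensions.
\end{itemize}

The principle behind the second point is classical. The closest work is
Browder's \cite{browder}, where Kervaire invariants of disjoint unions of
projective spaces are applied to free involutions; the number three also
matches the three fixed points in the Atiyah-Bott argument. Our obstruction
is a small part of the fact that $\R P^2$ has order $8$ in
$\mathrm{Pin}^-$ bordism \cite{brown,kirby-taylor}, and its proof amounts to a
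special case of the vanishing theorem \cite[Theorem 1.1]{taylor}. We prove
the part we need from scratch. What we add is the map \eqref{G}, which brings
this principle to bear on the formula for $\rho$ without any intermediate
model.

\subsection*{Preliminaries}

Cohomology has coefficients in $\Z_2$. Besides transversality and the
Poincar\'e-Hopf theorem, we use the following textbook facts (for
Stiefel-Whitney classes $\sw_i$ see \cite{milnor-stasheff}).

\begin{itemize}
\item[(a)]
For a compact $3$-manifold $M$, the image of $H^1(M)\to H^1(\partial M)$ is
its own annihilator under the cup product pairing. In particular it has half
the dimension of $H^1(\partial M)$.

\item[(b)]
On a closed surface $B$ we have $\sw_1(B)^2[B]\equiv\chi(B) \bmod 2$. For a
plane bundle $\xi$ over $B$, the number $\sw_2(\xi)[B]$ is the parity of the
number of zeros of a transverse section.

\item[(c)]
Suppose that a bundle of rank $N\ge3$ over $B$ is trivialized over finitely
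many disjoint disks and over the complement of their interiors. Then
$\sw_1=0$, and $\sw_2[B]$ is the parity of the number of non-contractible
transition loops $S^1\to\GL(N,\R)$.

\item[(d)]
Any two Cayley numbers generate an associative subalgebra (Artin).
\end{itemize}

\bigskip

\section{The involutions and a flow}\label{formulas}

Let $\K$ be the quaternions $\HH$ or the Cayley numbers; in either case
$\HH\subset\K$. Put $V=\Im\K$, and let $W$ be either $\Im\K$ or $\K$. The
unit sphere $S^n$ of
\begin{gather*}
E=V\oplus W=\{(p,w)\}
\end{gather*}
has dimension $5$, $6$, $13$ or $14$. By (d), expressions in $p$ and $w$ need
no parentheses. For $w\neq0$ we write
\begin{gather*}
u=u(p,w)=wpw^{-1}\in V, \qquad\text{so that } |u|=|p|.
\end{gather*}
The involution of \cite{adpr} is $\rho=\alpha\sigma$, where
\begin{gather*}
\sigma(p,w)=(\bl\,p\,\bar\bl,\ \bl\,w\,\bar\bl),\qquad
\bl=\begin{cases} e^{\pi u}, & w\ne0,\\ -1, & w=0.\end{cases}
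\end{gather*}
Conjugation preserves norms and real parts, so $\rho$ maps each of the four
spheres to itself. The involutions of $S^5$ and $S^{13}$ are the restrictions
of those of $S^6$ and $S^{14}$.

\begin{theorem}[\cite{adpr}]\label{free}
For $n=5,6,13,14$, the map $\rho$ is a smooth involution of $S^n$ without
fixed points.
\end{theorem}

\begin{proof}
As in \cite{dmr}, on $S^n$ we can write
\begin{gather*}
\bl=\cos(\pi|p|)+\frac{\sin(\pi|p|)}{|p|\,(1-|p|^2)}\;wp\bar w .
\end{gather*}
Both coefficients are analytic functions of $|p|^2$, so $\rho$ is smooth.

On $U=\{(p,w)\in S^n \mid w\neq0\}$ define
\begin{gather*}
\sigma_t(p,w)=(e^{t\pi u}\,p\,e^{-t\pi u},\ e^{t\pi u}\,w\,e^{-t\pi u}),
\qquad t\in\R.
\end{gather*}
Since $u\circ\sigma_t=u$ and $u\circ\alpha=-u$, we have
$\sigma_s\sigma_t=\sigma_{s+t}$ and $\sigma_t\alpha=\alpha\sigma_{-t}$. Thus
$\phi=\sigma_{1/2}$ is a diffeomorphism of $U$, and
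\begin{gather}\label{half}
\rho=\alpha\sigma_1=\phi^{-1}\alpha\,\phi \qquad\text{on } U.
\end{gather}
On the complement of $U$ we have $\rho=\alpha$. Hence $\rho$ is a free
involution of each of these two invariant sets.
\end{proof}

The identities for $\sigma_t$ are the real-parameter version of those for the
powers of $\sigma$ in \cite{adpr,duran-rigas}.

\bigskip

\section{An obstruction for odd maps}\label{obstruction}

In this section $E$ is any Euclidean space, $L\subset E$ is a subspace of
dimension~$3$, and $L_0\subset L$ is a plane. We call a map $\Psi$
{\em homogeneous} if $\Psi(\lambda x)=\lambda\Psi(x)$ for all real
$\lambda\ne0$. Such a map is odd, and $d\Psi(\lambda x)=d\Psi(x)$ wherever
the derivative exists.

We say that a continuous homogeneous map $\Psi:E\sm0\to E$ has
{\em three sheets} over $L$ if
\begin{itemize}
\item
$\Psi^{-1}(L)$ is the disjoint union of the images of three smooth
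homogeneous maps $\iota_j:L\sm0\to E\sm0$ with $\Psi(\iota_j(v))=v$, and
\item
near $\Psi^{-1}(L)$ the map $\Psi$ is smooth and $d\Psi$ is invertible.
\end{itemize}
The matrix $d\Psi(\iota_j(v))$ depends only on the line through $v$.
Restricting to the projective line $\PP(L_0)$ gives a loop
\begin{gather*}
d\Psi\circ\iota_j:\PP(L_0)\to\GL(E).
\end{gather*}
The {\em twist} $\varepsilon_j\in\Z_2$ is $0$ if this loop is contractible,
and $1$ otherwise.

\begin{proposition}\label{three}
If $\Psi$ has three sheets over $L$, then the twists
$\varepsilon_1,\varepsilon_2,\varepsilon_3$ are not all equal.
\end{proposition}

\begin{proof}
We first join two of the sheets by a surface. Write $\Psi=(\psi,f)$ with
respect to $E=L\oplus L^\perp$. The sheets form the zero set of $f$. Along
them $df$ is surjective, and $d\psi$ restricted to $\ker df$ is the inverse
of $d\iota_j$. After a small odd perturbation on the unit sphere, supported
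away from the zeros and extended homogeneously, we may assume that $f$ is
smooth.

On the shell $Z=\{1\le|x|\le2\}$ choose a smooth odd map $F:Z\to L^\perp$
that equals $f$ near the inner boundary, equals the orthogonal projection
near the outer boundary, and has $0$ as a regular value. This is possible by
transversality, because odd maps are the sections of a vector bundle over
$Z/{\pm1}$. Put
\begin{gather*}
\tilde M=F^{-1}(0),\qquad M=\tilde M/{\pm1}.
\end{gather*}
The boundary of the compact $3$-manifold $M$ consists of four projective
planes: $P_0$ on the outside, and $P_1,P_2,P_3$ coming from the sheets.

By (a), the image of $H^1(M)$ in $H^1(\partial M)=\Z_2^4$ has dimension $2$.
So some $y\in H^1(M)$ is nonzero on $\partial M$ but zero on $P_0$. Again by
(a), $y^2[\partial M]=0$, which says that $y$ is nonzero on an even number of
the $P_j$. After renumbering, $y$ is nonzero exactly on $P_1$ and $P_2$.
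The line bundle with $\sw_1=y$ therefore has a transverse section that has no
zeros near $P_0$ and $P_3$, and whose zero set near $P_j$, $j=1,2$, is
$\iota_j(L_0\sm0)/{\pm1}$. The whole zero set is a compact surface
$\Sigma\subset M$ with two boundary circles. Let
$\tilde\Sigma\subset\tilde M$ be its preimage. We shall show that
$\varepsilon_1\ne\varepsilon_2$.

\smallskip

Close up $\tilde\Sigma$ by attaching, via $\iota_j$, the two disks
\begin{gather*}
D_j=\{0\}\cup\{v\in L_0\sm0 \mid |\iota_j(v)|\le1\},\qquad j=1,2.
\end{gather*}
This gives a smooth closed surface $\tilde B$, on which $x\mapsto-x$ is an
involution $\tau$ fixing only the two centers. The quotient $B=\tilde B/\tau$
is the closed surface obtained from $\Sigma$ by attaching the disks
$D_j/{\pm1}$, and
\begin{gather}\label{hurwitz}
\chi(\tilde B)=2\chi(B)-2.
\end{gather}
Neither orientability nor connectedness of $B$ will be needed.

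We define bundles $\xi\subset\eta$ of ranks $2$ and $3$ over $B$. Over a
point $\pm x$ of $\Sigma$, their fibers are the linear subspaces
$T_x\tilde\Sigma\subset T_x\tilde M$ of $E$, which do not change when $x$ is
replaced by $-x$. Over the two disks, the fibers are $L_0\subset L$. The
pieces are glued by the even maps $d\iota_j$. We now compute
$\sw_2(\eta)[B]$ in two ways.

\smallskip

{\em First computation.} Over the disks, the bundle $\eta\oplus L^\perp$ is
trivial with fiber $L\oplus L^\perp=E$. Over $\Sigma$ it is trivialized by
the isomorphisms
\begin{gather*}
(\pr_x,\,dF_x):E\to T_x\tilde M\oplus L^\perp,
\end{gather*}
where $\pr_x$ is the orthogonal projection; these are even in $x$. The
transition loops are $(d\psi\circ\pr,\,df)$, evaluated along
$\iota_j(\partial D_j)/{\pm1}$. Since $d\psi\circ\pr$ and $d\psi$ agree on
$\ker df$, the straight line homotopy from $(d\psi\circ\pr,\,df)$ to
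$(d\psi,df)=d\Psi$ stays in $\GL(E)$. By (c),
\begin{gather}\label{first}
\sw_1(\eta)=0,\qquad \sw_2(\eta)[B]=\varepsilon_1+\varepsilon_2 .
\end{gather}

{\em Second computation.} As $\sw_1(\eta)=0$, the line bundle $\eta/\xi$ has
the same $\sw_1$ as $\xi$. Hence $\sw_2(\eta)=\sw_2(\xi)+\sw_1(\xi)^2$.

Over $\Sigma$, the bundle $\xi$ is $T\Sigma$ tensored with the line bundle of
the double cover $\tilde\Sigma\to\Sigma$. Tensoring a plane bundle with a
line bundle does not change $\sw_1$, and $H^1(B)\to H^1(\Sigma)$ is
injective. Thus $\sw_1(\xi)=\sw_1(B)$, and by (b)
\begin{gather*}
\sw_1(\xi)^2[B]\equiv\chi(B) \mod 2.
\end{gather*}

Next take a transverse section of $\xi$ that is a nonzero constant over each
disk, and let $z$ be its number of zeros. It lifts to a vector field $X$ on
$\tilde B$ with $\tau_*X=-X$, whose zeros form $z$ pairs $\{x,\tau x\}$.
On a surface $X$ and $-X$ have the same indices, so each pair contributes
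$\pm2$ to $\chi(\tilde B)$. With (b) and \eqref{hurwitz} we get
\begin{gather*}
\sw_2(\xi)[B]\equiv z\equiv\tfrac12\chi(\tilde B)=\chi(B)-1 \mod 2.
\end{gather*}
Adding the last two congruences gives $\sw_2(\eta)[B]=1$. By \eqref{first},
$\varepsilon_1\neq\varepsilon_2$.
\end{proof}

\bigskip

\section{Exoticity in all four dimensions}\label{exotic}

We return to the notation of Section~\ref{formulas}.

\begin{theorem}[\cite{adpr}]\label{main}
For $n=5,6,13,14$, no diffeomorphism $h$ of $S^n$ satisfies
$h\rho h^{-1}=\alpha$.
\end{theorem}

Let $L=\{(0,v)\mid v\in\Im\HH\}\subset E$, which we identify with $\Im\HH$.
On the open cone $\Omega=\{(p,w)\in E\mid w\ne0\}$ consider the smooth
homogeneous map
\begin{gather}\label{G}
G(p,w)=\bigl(g(p,w),\,w\bigr),\qquad
g(p,w)=\frac{wp\bar w-up\bar u}{|p|^2+|w|^2}\in V .
\end{gather}
For a unit vector $v\in V$, let $R_v:V\to V$ be the orthogonal involution
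\begin{gather*}
R_v\,a=va\bar v=2\langle v,a\rangle v-a .
\end{gather*}

\begin{lemma}\label{map}
The map $G$ has the following properties.
\begin{enumerate}
\item
$G\circ\phi:U\to E$ extends continuously to $S^n$ by $(p,0)\mapsto(-p,0)$.
\item
$G^{-1}(L)=\{(sv,v)\mid v\in\Im\HH\sm0,\ s=-1,0,1\}$.
\item
At the point $(sv,v)$ with $|v|=1$, the partial derivative $\partial_pg$ is
$R_v$ for $s=0$, and $-R_v$ for $s=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\phi$ conjugates $p$ and $w$ by $c=e^{\pi u/2}$, and $c$
commutes with $wp\bar w=|w|^2u$. So on $U$
\begin{gather*}
G(\phi(p,w))=\bigl(wp\bar w-(cu)\,p\,\overline{(cu)},\ cw\bar c\bigr),\qquad
cu=\cos\bigl(\tfrac\pi2|p|\bigr)u-|p|\sin\bigl(\tfrac\pi2|p|\bigr).
\end{gather*}
As $w\to0$ we have $|p|\to1$ and hence $cu\to-1$. This proves (1).

(2) We must find the zeros of $g$ with $w\in\Im\HH\sm0$. Clearly $g(0,w)=0$.
For $p\ne0$ we can write
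\begin{gather}\label{factor}
g(p,w)=\frac{u\,\bigl(wp\bar w-|p|^2p\bigr)\,u^{-1}}{|p|^2+|w|^2}.
\end{gather}
This vanishes exactly when $|p|=|w|$ and $R_{w/|w|}\,p=p$, that is, when
$p=\pm w$.

(3) For $s=0$, formula \eqref{G} gives $g(p,v)=R_vp+O(|p|^3)$. For $s=\pm1$,
the bracket in \eqref{factor} vanishes at $(sv,v)$, so it is the only factor
that has to be differentiated. Its derivative in the direction $a\in V$ is
\begin{gather*}
R_va-a-2\langle v,a\rangle v=-2a .
\end{gather*}
At this point $u=sv$, so conjugation by $u$ is $R_v$, and the denominator is
$2$. Hence $\partial_pg=-R_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $h\rho=\alpha h$. By \eqref{half}, the open embedding
$H=h\phi^{-1}:U\to S^n$ is odd. It therefore extends to a homogeneous
diffeomorphism $H$ from $\Omega$ onto an open subset of $E\sm0$.

On $H(U)$ we have $G\circ H^{-1}=G\circ\phi\circ h^{-1}$. By
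Lemma~\ref{map}(1), this odd map extends continuously to $S^n$, and its new
values $(-p,0)$ do not lie in $L$. Extending homogeneously, we obtain a
continuous map
\begin{gather*}
\Psi:E\sm0\to E,\qquad \Psi\circ H=G .
\end{gather*}
By Lemma~\ref{map}(2) and (3), $\Psi$ has three sheets over $L$, namely
$\iota_s(v)=H(sv,v)$ for $s=-1,0,1$. For unit vectors $v\in L_0$ the chain
rule gives
\begin{gather*}
d\Psi(\iota_s(v))=
\begin{pmatrix} \pm R_v & \partial_wg(sv,v)\\ 0 & I\end{pmatrix}
dH(sv,v)^{-1},
\end{gather*}
where the sign depends only on $s$. Both factors are even in $v$, and so are
loops on $\PP(L_0)$. In the first factor, scale the upper right block to
zero. In the second, move $s$ to $0$; this is allowed because
$(sv,v)\in\Omega$ for every real $s$. Each of the three loops is thus
homotopic in $\GL(E)$ to
\begin{gather*}
v\mapsto\diag(\pm I,I)\,\diag(R_v,I)\,dH(0,v)^{-1}.
\end{gather*}
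Multiplication by the constant matrix $\diag(\pm I,I)$ does not affect
contractibility. So the three twists are equal, contrary to
Proposition~\ref{three}.
\end{proof}

We end with three remarks. First, a diffeomorphism $S^n/\rho\to\R P^n$ would
lift to a conjugacy, so there is none. On the other hand,
$x\mapsto(x-\rho x)/|x-\rho x|$ intertwines $\rho$ with $\alpha$, and
normalizing $x-t\rho x$ for $0\le t\le1$ joins it to the identity. It
therefore induces a homotopy equivalence $S^n/\rho\to\R P^n$. The stronger
statement that these spaces are not homeomorphic for $n=5,13$, which is
quoted in \cite{adpr} from other sources, is not treated here.

Second, the relation $\sigma^{-\ell}(\alpha\sigma^k)\sigma^\ell
=\alpha\sigma^{k+2\ell}$ of \cite{adpr} now shows, in all four dimensions,
that $\alpha\sigma^k$ is exotic exactly when $k$ is odd.

Finally, formula \eqref{factor} shows where the exoticity comes from. Without
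the conjugation by $u$, the map $G$ would itself extend continuously over
$w=0$. It would have the same three sheets, with $\partial_pg$ equal to
$-I$, $R_v$, $-I$ and twists $0,1,0$. The conjugation by $u$ is what makes
$G\circ\phi$ extend instead, and it changes the two outer twists.

\end{document}
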